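\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PSpace}{\textsf{PSpace}}

\title{Transducer Synthesis from Multi-Sequential Specifications:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation between finite words is realisable if some sequential transducer
maps each word of its domain to a related word. Exibard, Filiot and Jecker
proved that realisability is \PSpace-complete for unions of sequential
transducers, in the synchronous and in the asynchronous setting, and that
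realisers of doubly exponential size are sufficient and sometimes necessary.

\noindent
We give a short, self-contained proof of these results. A union of $n$
sequential transducers is unrealisable exactly when one can choose $n$ words of
its domain, the $i$th being rejected by the $i$th transducer, so that two
words part only after the corresponding transducers have come into conflict.
This criterion is proved directly, covers both settings, and is tested by
guessing the words letter by letter. No game, recursion on specifications or
theorem on counter machines is needed.
\end{abstract}

\section{Introduction}

\paragraph{The realisability and synthesis problem}
A specification $S\subseteq\Sigma^*\times\Gamma^*$ lists the acceptable
outputs for each input. A \emph{realiser} of $S$ is a sequential (that is,
input-deterministic) transducer which has the same domain as $S$ and always
produces an acceptable output. Realisability is the problem of deciding whether
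there is a realiser, and synthesis is the problem of building one.

\paragraph{Synchronous and asynchronous synthesis}
When all machines write one letter for each letter read, this is the
finite-word form of Church's problem, solved by B\"uchi and
Landweber~\cite{BL}. When transitions may write arbitrary words, realisability
is undecidable for specifications given by non-deterministic
transducers~\cite{CL}. Filiot, Jecker, L\"oding and Winter showed that it is
decidable for finite-valued ones~\cite{FJLW}.

\paragraph{Multi-sequential specifications}
A specification is \emph{multi-sequential}~\cite{CS,JF} if it is given as a
union $\T=\D_1\uplus\dots\uplus\D_n$ of sequential transducers, its
\emph{components}. Exibard, Filiot and Jecker~\cite{EFJ} proved that
realisability is \PSpace-complete for this class in both settings, and that the
worst-case size of a smallest realiser is doubly exponential.

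Their asynchronous upper bound has four stages. They introduce a safety game
whose positions record pending outputs. They characterise realisability
recursively, in terms of the realisability of residual specifications, and
prove this by building strategies by induction on $n$. They unfold the
recursion into a second characterisation, by labelled trees subject to six
conditions. Finally, they reduce the existence of such a tree to the
non-emptiness of reversal-bounded counter machines. The synchronous setting has
its own characterisation and algorithm.

\paragraph{Contributions}
We reprove these results in full
(Theorems~\ref{thm:sync}, \ref{thm:size} and~\ref{thm:async}). The upper bounds
all come from one statement.
\begin{quote}
$\T$ is unrealisable if and only if there are words
$w_i\in\dom(\T)\setminus\dom(\D_i)$, for $1\le i\le n$, such that whenever
$w_i\neq w_j$, the components $\D_i$ and $\D_j$ are in conflict at some common
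prefix of $w_i$ and $w_j$.
\end{quote}
In the synchronous setting, two components are in conflict at $u$ if their
outputs on $u$ differ. In the asynchronous setting, they are in conflict at $u$
if some loop of the product automaton at $u$ changes the delay between their
outputs.

The proof consists of a combinatorial alternative which does not mention
outputs (Lemma~\ref{lem:alt}), one construction of a transducer
(Proposition~\ref{prop:build}), and the pumping of a single loop
(Lemma~\ref{lem:pump}). It also gives a better bound on the pending outputs of
the realiser. They have length at most $Ln(M+1)^n$, against $L(6M)^{n^2}$
in~\cite{EFJ}, where $M$ bounds the number of states of a component and $L$ the
length of a transition output. The two lower bounds are those of~\cite{EFJ} up
to small changes, and are included for completeness.

\paragraph{Difficulties and examples}
Let $\D_1$ accept $\#^*a$ and write $a$ at every step, and let $\D_2$ accept
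$\#^*b$ and write $b$ at every step. The loop $\#$ drives their outputs apart,
so a realiser must give up one of them. The words $w_1=b$ and $w_2=a$ defeat
both choices. Now add a component $\D_3$ which accepts $\#^*b$ and writes $a$
at every step. The specification becomes realisable, by following $\D_1$ and
$\D_3$ together. Accordingly, the criterion fails: $w_1$ and $w_3$ would have to
differ, but $\D_1$ and $\D_3$ are in conflict at no word of $\#^*$.

In general, such choices depend on each other, and the delays between the
components that are kept can be too long to store in polynomial space. Two
observations deal with this. If the set of kept components is always chosen
\emph{minimal}, then no loop can split it. And an obstruction needs only one
conflict for each \emph{pair} of components, which can be certified by a few
lengths and two output letters.

\paragraph{Structure of the paper}
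Section~\ref{sec:prelim} fixes notation and proves hardness.
Section~\ref{sec:tools} contains the part of the argument common to both
settings. Sections~\ref{sec:sync} and~\ref{sec:async} apply it to synchronous
and asynchronous transducers.

\paragraph{Related work}
The closest work is~\cite{EFJ}, and we know of no later simplification of it.
(Sequential uniformisation is also studied in Jecker's thesis~\cite{Jecker},
whose text we have not compared with ours.) From~\cite{EFJ} we take the idea
that a loop which changes a delay forces a realiser to drop components while
still covering the domain, and the idea of guessing the position of a mismatch.
Our tuples of words can be seen as a flattening of their trees.

The notion of conflict is the failure of Choffrut's twinning
property~\cite{Choffrut}. Lemma~\ref{lem:words}, and the use of pending outputs
as states, belong to the classical theory of determinisation~\cite{Choffrut,BC}.
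Tuples of runs which are pairwise separated on a common input prefix occur in
the branching twinning property of Daviaud, Jecker, Reynier and
Villevalois~\cite{DJRV}, where they measure the degree of sequentiality. A
general logic for such patterns is developed in~\cite{FMR}. Cutting a tree of
choices at the first repetition is the first-cycle idea of Ehrenfeucht and
Mycielski~\cite{EM,AR}.

\section{Transducer synthesis problem}\label{sec:prelim}

\paragraph{Words}
Alphabets are finite and non-empty, and $[n]=\{1,\dots,n\}$. We write
$u\preceq w$ if $u$ is a prefix of $w$, and $\wedge$ for the longest common
prefix. The set of words of length at most $B$ is $\Sigma^{\le B}$.

Output words are regarded as elements of the free group over $\Gamma$. In this
group \emph{roots are unique}: if $g^k=h^k$ and $k\ge1$, then $g=h$. Indeed, the
reduced form of $g$ factors uniquely as $crc^{-1}$ with $r$ cyclically reduced,
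and the corresponding factorisation of $g^k$ is $cr^kc^{-1}$.

\paragraph{Transducers}
A \emph{sequential transducer} $\D$ is a deterministic finite automaton over
$\Sigma$ with an output word in $\Gamma^*$ on each transition, and a terminal
word $\tau(q)\in\Gamma^*$ on each accepting state $q$. We write
$p\xrightarrow{u|y}q$ if reading $u$ leads from $p$ to $q$ and the outputs of
the transitions concatenate to $y$. If $p$ is initial and $q$ is accepting, then
$u\in\dom(\D)$ and $\D(u)=y\,\tau(q)$. The transducer is \emph{synchronous} if
each transition writes one letter and all terminal words are empty. It can be
made complete by adding a rejecting sink. We let the new transitions write one
fixed letter, so that synchronous transducers remain synchronous.

\paragraph{Multi-sequential specifications}
An instance is a union $\T=\D_1\uplus\dots\uplus\D_n$ of $n\ge1$ sequential
transducers, with $\dom(\T)=\bigcup_i\dom(\D_i)$. A sequential transducer $\U$
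\emph{realises} $\T$ if $\dom(\U)=\dom(\T)$ and, for every $u$ in this set,
$\U(u)=\D_i(u)$ for some $i$. Such an equality always includes the assertion
that both sides are defined.

We make the components complete. On input $u$, the component $\D_i$ then
reaches a state $q_i(u)$ and its transitions write a word $\alpha_i(u)$. Let
$q(u)=(q_1(u),\dots,q_n(u))$. A word $v$ is a \emph{loop at $u$} if
$q(uv)=q(u)$. The \emph{delay} between $i$ and $j$ at $u$ is the group element
\[
  \delta_{ij}(u)=\alpha_i(u)^{-1}\alpha_j(u).
\]
Let $N$ be the product of the numbers of states of the components, and let
$L\ge1$ bound the lengths of the transition outputs. Throughout, $B$ is any
fixed integer with $B\ge nN$. In algorithms and size estimates we take $B=nN$,
which has polynomially many bits.

\paragraph{\PSpace-hardness}
Given complete deterministic automata $\A_1,\dots,\A_k$ over an alphabet
$\Lambda$, it is \PSpace-hard to decide whether $\bigcap_j L(\A_j)$ is
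empty~\cite{Kozen}. As in~\cite{EFJ}, we reduce from this problem. Take new
letters $\#,a,b$ and the following synchronous components:
\begin{itemize}
\item one with domain $\Lambda^*\#^+a$, which always writes $a$;
\item one with domain $\Lambda^*\#^+b$, which writes $a$ on the letters of
$\Lambda$ and $b$ on the others;
\item for each $j$, one with domain $(\Lambda^*\setminus L(\A_j))\#^+b$, which
always writes $a$.
\end{itemize}
If the intersection is empty, always writing $a$ gives a synchronous realiser.
If it contains a word $w$, any realiser maps $w\#^ta$ to $a^{|w|+t+1}$ and
$w\#^tb$ to $a^{|w|}b^{t+1}$, for all $t\ge1$. It therefore writes at most $|w|$
letters on $w\#^t$, and at least $t+1$ letters with one further transition and
a terminal word. This is impossible for large $t$. Hence realisability is
\PSpace-hard in both settings.

\section{Witnesses and selectors}\label{sec:tools}

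In this section we are given an arbitrary equivalence relation $\sim_u$ on $[n]$
for each $u\in\Sigma^{\le B}$. The intended meaning of $i\not\sim_u j$ is that
$\D_i$ and $\D_j$ are in conflict at $u$.

\begin{definition}[witness, selector]
A \emph{witness} is a family $(w_i)_{i\in[n]}$ of words of $\Sigma^{\le B}$ such
that, for all indices $i,j$:
\begin{enumerate}
\item[(W1)] $w_i\in\dom(\T)\setminus\dom(\D_i)$;
\item[(W2)] if $w_i\ne w_j$, then $i\not\sim_u j$ for some common prefix $u$ of
$w_i$ and $w_j$.
\end{enumerate}
A \emph{selector} assigns a non-empty set $P(u)\subseteq[n]$ to each
$u\in\Sigma^{\le B}$, so that:
\begin{enumerate}
\item[(S1)] $P(u')\subseteq P(u)$ whenever $u\preceq u'$;
\item[(S2)] $i\sim_u j$ for all $i,j\in P(u)$;
\item[(S3)] if $u\in\dom(\T)$, then $u\in\dom(\D_i)$ for some $i\in P(u)$.
\end{enumerate}
\end{definition}

One should think of $P(u)$ as the set of components that a realiser still
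follows after reading~$u$.

\begin{lemma}[alternative]\label{lem:alt}
There is a selector if and only if there is no witness.
\end{lemma}

\begin{proof}
$\Rightarrow$ Suppose that there are both a selector $P$ and a witness $(w_i)$.
Take a longest $u\in\Sigma^{\le B}$ such that $u\preceq w_i$ for all
$i\in P(u)$; the empty word has this property. By (W1) and (S3), these words
$w_i$ are not all equal to $u$. So $ua\preceq w_i$ for some $i\in P(u)$ and
some letter $a$.

Let $j\in P(u)$. By (S1) and (S2), $i\sim_x j$ for every $x\preceq u$. By (W2),
either $w_j=w_i$, or these two words have a common prefix longer than $u$. In
both cases $ua\preceq w_j$. As $P(ua)\subseteq P(u)$, this contradicts the
choice of $u$.

$\Leftarrow$ Call a set $X\subseteq[n]$ \emph{safe at $u$} if no family
$(w_i)_{i\in X}$ of words of $\Sigma^{\le B}$, all with prefix $u$, satisfies
(W1) and (W2). By assumption, $[n]$ is safe at $\epsilon$. Let $X$ be safe at
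$u$. Then $X$ is non-empty, and it is safe at every extension of $u$. Moreover:
\begin{itemize}
\item If $u\in\dom(\T)$, some $\D_i$ with $i\in X$ accepts $u$. Otherwise the
constant family $w_i=u$ contradicts safety.
\item One of the classes into which $\sim_u$ splits $X$ is safe at $u$.
Otherwise, choose a family for each class and put them together. For indices
in different classes, (W2) holds with the common prefix $u$, so the resulting
family contradicts the safety of $X$.
\end{itemize}
Now let $P(\epsilon)$ be a $\sim_\epsilon$-class of $[n]$ which is safe at
$\epsilon$, and let $P(ua)$ be a $\sim_{ua}$-class of $P(u)$ which is safe at
$ua$. This defines a selector.
\end{proof}

\paragraph{From selectors to realisers}
A selector only concerns inputs of length at most $B$. This is enough if loops
do not change the delays between selected components. Call $P$ \emph{steady} if
$\delta_{ij}(uv)=\delta_{ij}(u)$ whenever $v$ is a loop at $u$, $|uv|\le B$ and
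$i,j\in P(uv)$.

\begin{proposition}\label{prop:build}
If there is a steady selector, then $\T$ is realisable.
\end{proposition}

\begin{proof}
For $u\in\Sigma^{\le B}$, define the common output, the pending outputs and
the configuration by
\[
 \ell(u)=\bigwedge_{i\in P(u)}\alpha_i(u),\qquad
 d_i(u)=\ell(u)^{-1}\alpha_i(u),\qquad
 c(u)=\bigl(q(u),P(u),(d_i(u))_{i\in P(u)}\bigr).
\]
The pending outputs are determined by the delays within $P(u)$. Indeed, the
reduced form of $\delta_{ij}(u)$ is $y_{ij}^{-1}y_{ji}$, where
$y_{ij}=(\alpha_i(u)\wedge\alpha_j(u))^{-1}\alpha_i(u)$, and $d_i(u)$ is the
longest of the words $y_{ij}$ with $j\in P(u)$.

Call $u\in\Sigma^{\le B}$ \emph{simple} if the pairs $(q(x),P(x))$, for
$x\preceq u$, are all distinct. By (S1), $P$ takes at most $n$ values along a
word, so simple words are shorter than $nN\le B$. Let $C$ be the set of
configurations of simple words. We claim that $c(ua)\in C$ for every simple $u$
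and every letter $a$. If $ua$ is not simple, then $q(ua)=q(x)$ and $P(ua)=P(x)$
for some $x\preceq u$, which is simple. By steadiness, the delays within $P(x)$
are the same at $x$ and at $ua$. Hence $c(ua)=c(x)$, as required.

The realiser has state set $C$ and initial state $c(\epsilon)$. For each state,
fix one simple word $u$ having it as configuration, and add the transitions
\[
 c(u)\xrightarrow{\;a\,|\,\ell(u)^{-1}\ell(ua)\;}c(ua)\qquad(a\in\Sigma).
\]
Their outputs are words, because (S1) gives $\ell(u)\preceq\ell(ua)$. The state
is accepting if $u\in\dom(\T)$. In that case (S3) provides $i\in P(u)$ such
that $\D_i$ accepts $u$, and the terminal word is $d_i(u)\tau_i(q_i(u))$.

Suppose that on an arbitrary input $w$ this transducer writes $y$ and reaches
the state $c(u)$, where $u$ is the fixed representative. Then
\[
 q(w)=q(u)\qquad\text{and}\qquad
 \alpha_i(w)=y\,d_i(u)\quad\text{for all }i\in P(u).
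\]
This is clear for $w=\epsilon$. If it holds for $w$, then $q(wa)=q(ua)$.
Moreover, if $i\in P(ua)$ and $\D_i$ writes $z$ when reading $a$ from $q_i(u)$,
then
$\alpha_i(wa)=y\,d_i(u)\,z=y\cdot\ell(u)^{-1}\ell(ua)\cdot d_i(ua)$.
So it holds for $wa$. Consequently the transducer accepts exactly $\dom(\T)$,
and maps an accepted word $w$ to $\alpha_i(w)\tau_i(q_i(w))=\D_i(w)$ for some
$i$.
\end{proof}

\section{The synchronous setting}\label{sec:sync}

In this section the components are synchronous, and $i\sim_u j$ means
$\alpha_i(u)=\alpha_j(u)$.

\begin{theorem}\label{thm:charsync}
$\T$ has a synchronous realiser if and only if there is no witness.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:alt}, we may replace the absence of a witness by the existence
of a selector.

$\Rightarrow$ Let $\U$ be a complete synchronous realiser, and let $X(u)$ be the
set of those $i$ for which $\U$ writes $\alpha_i(u)$ when reading $u$. Then
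$X(\epsilon)=[n]$, and $X$ satisfies (S1)--(S3). Put $P(u)=X(u)$ when this set
is non-empty. When $X(ua)$ is empty, let $P(ua)$ be any singleton contained in
$P(u)$. Then $P$ is a selector.

$\Leftarrow$ All delays between selected components are trivial, so the
selector is steady. In the construction of Proposition~\ref{prop:build} we have
$|\ell(u)|=|u|$ and $d_i(u)=\epsilon$, so the realiser is synchronous.
\end{proof}

\begin{theorem}[\cite{EFJ}]\label{thm:sync}
Deciding whether a union of synchronous sequential transducers has a
synchronous realiser is \PSpace-complete.
\end{theorem}

\begin{proof}
Hardness was proved in Section~\ref{sec:prelim}. Non-deterministic polynomial
space equals \PSpace~\cite{Savitch}, which is closed under complement. So it
suffices to guess and check a witness in polynomial space.

Guess $w_1,\dots,w_n$ in parallel, one position per round, for at most $B$
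rounds; each word may end at any round. Store only the round number, which words
have ended, the tuple $q(\cdot)$ for each of the $n$ current prefixes, and which
of these prefixes are equal. \emph{Flag} a pair $\{i,j\}$ if $\D_i$ and $\D_j$
write different letters at some step of the common prefix of $w_i$ and $w_j$.
Accept if the final tuples show that (W1) holds, and every pair with
$w_i\neq w_j$ is flagged.
\end{proof}

\section{The asynchronous setting}\label{sec:async}

The components are now arbitrary, and $i\sim_u j$ means that they are
\emph{twinned at $u$}:
\[
 \delta_{ij}(uv)=\delta_{ij}(u)\quad
 \text{for every loop $v$ at $u$ with }|v|\le B.
\]
For a loop $v$ at $u$, write $\alpha_i(uv)=\alpha_i(u)\beta_i$, and define the
\emph{effect} of the loop on $\D_i$ as
\[
 g_i=\alpha_i(u)\,\beta_i\,\alpha_i(u)^{-1}.
\]
Then $\delta_{ij}(uv)=\alpha_i(u)^{-1}g_i^{-1}g_j\,\alpha_j(u)$, so the loop
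preserves the delay exactly when $g_i=g_j$. In particular, $\sim_u$ is an
equivalence relation. Pumping the loop multiplies the output on the left by the
effect: for all $k\ge0$ and all $w$, the component $\D_i$ accepts $uv^kw$ if and
only if it accepts $uw$, and then
\begin{equation}\label{eq:pump}
 \D_i(uv^kw)=g_i^{\,k}\,\D_i(uw).
\end{equation}

\begin{lemma}\label{lem:pump}
If $\T$ is realisable, then there is a selector.
\end{lemma}

\begin{proof}
Let $\U$ be a complete realiser, and let $\U_s$ be the partial function that it
computes from a state $s$. Call $X\subseteq[n]$ \emph{sufficient at $u$} if
there are a group element $h$ and a state $s$ such that
\[
 \text{for every $w$ with $uw\in\dom(\T)$, some $i\in X$ satisfies }
 \D_i(uw)=h\,\U_s(w).
\]
The set $[n]$ is sufficient at $\epsilon$. A set which is sufficient at $u$ is
also sufficient at $ua$: replace $(h,s)$ by $(hy,s')$, where
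$s\xrightarrow{a|y}s'$. We can therefore choose each $P(u)$ \emph{minimal} among
the non-empty sets sufficient at $u$, in such a way that $P(ua)\subseteq P(u)$.
This gives (S1), and taking $w=\epsilon$ gives (S3).

It remains to prove (S2). If no word of $\dom(\T)$ has prefix $u$, every set is
sufficient at $u$, so $P(u)$ is a singleton. Otherwise, let $(h,s)$ show that
$P(u)$ is sufficient, and let $v$ be a loop at $u$, with effects $g_i$. As $\U$
is finite, there are $r\ge1$ and a state $t$ with
\[
 s\xrightarrow{\;v^r|y\;}t\xrightarrow{\;v^r|z\;}t .
\]
Put $h'=hyz^{-1}$ and $g=h'zh'^{-1}$. Fix $w$ with $uw\in\dom(\T)$. For each
$k\ge1$, sufficiency and~\eqref{eq:pump} provide an index $i\in P(u)$ such that
\begin{equation}\label{eq:key}
 g_i^{\,rk}\,\D_i(uw)=h\,\U_s(v^{rk}w)=g^k\,h'\,\U_t(w).
\end{equation}
Two values $k<k'$ have the same index $i$. Dividing the equation for $k'$ on the
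right by the equation for $k$ gives $g_i^{\,r(k'-k)}=g^{k'-k}$. Since roots are
unique, $g_i^{\,r}=g$, and~\eqref{eq:key} reduces to $\D_i(uw)=h'\,\U_t(w)$.

As $g$, $h'$ and $t$ do not depend on $w$, the set
$\{i\in P(u)\mid g_i^{\,r}=g\}$ is non-empty and sufficient at $u$. By
minimality it equals $P(u)$. By uniqueness of roots again, the effects $g_i$
with $i\in P(u)$ are all equal.
\end{proof}

\begin{theorem}[characterisation]\label{thm:char}
$\T$ is realisable if and only if there is no witness.
\end{theorem}

\begin{proof}
By (S1) and (S2), every selector is steady. So, by Lemma~\ref{lem:pump} and
Proposition~\ref{prop:build}, $\T$ is realisable if and only if there is a
selector. Lemma~\ref{lem:alt} concludes.
\end{proof}

Since $B$ was any integer with $B\ge nN$, Theorems~\ref{thm:charsync}
and~\ref{thm:char} remain true with no bound on the lengths of words and loops.
This is the form stated in the introduction. The size of realisers can be read
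off the same proof.

\begin{theorem}[\cite{EFJ}]\label{thm:size}
From a realisable multi-sequential specification one can construct a realiser
of doubly exponential size. There are realisable multi-sequential
specifications of size polynomial in $k$ whose realisers all have at least
$2^{2^k-1}$ states.
\end{theorem}

\begin{proof}
Let $\T$ have $m$ states before completion, with at most $M$ in each component.
Then $n\le m$ and $N\le\min\{2^m,(M+1)^n\}$, so $B=nN\le m2^m$. The selector of
Lemma~\ref{lem:alt} is computable in doubly exponential time, by testing safety
exhaustively. The states of the realiser of Proposition~\ref{prop:build} are
configurations of words shorter than $B$, so their pending outputs are shorter
than $LB\le Ln(M+1)^n$. Counting either words or configurations, there are at
most
\[
 \min\bigl\{(|\Sigma|+1)^{B},\;N(|\Gamma|+1)^{nLB}\bigr\}
\]
states. Each transition writes at most $LB$ letters, and each terminal word is a
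pending output followed by a terminal word of $\T$.

For the lower bound we use, like~\cite{EFJ}, the words of Klein and
Zimmermann~\cite{KZ}. A \emph{bad $j$-pair} in a word over $[k]$ consists of two
occurrences of $j$ with no larger letter between them. A word without bad pairs
contains $k$ at most once, so by induction its length is at most $2^k-1$. This
length is attained by $z_k$, where $z_1=1$ and $z_j=z_{j-1}\,j\,z_{j-1}$.

The inputs are the words $x\sigma$ with $x\in([k]\times\{a,b\})^*$ and
$\sigma\in\{a,b\}$. Let $\pi_1(x)$ and $\pi_2(x)$ be the two projections of $x$.
For each $\sigma$, one component maps every $x\sigma$ to $\sigma\pi_2(x)$. For
each $j\in[k]$, one component accepts $x\sigma$ when $\pi_1(x)$ has a bad
$j$-pair, and outputs $\epsilon$. Each of these $k+2$ components needs at most
four states. The specification is realisable: store $x$ as long as $|x|<2^k$,
write $\sigma\pi_2(x)$ if $\sigma$ arrives by then, and write nothing otherwise.

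If $\pi_1(x)=z_k$, any realiser must map $xa$ to $a\pi_2(x)$ and $xb$ to
$b\pi_2(x)$. Thus it writes nothing while reading $x$, and the state it reaches
determines $\pi_2(x)$. This word can take $2^{2^k-1}$ values.
\end{proof}

To check a witness, we need to compare two effects without storing them. The
classical description of twinning~\cite{Choffrut,BC} does this.

\begin{lemma}\label{lem:words}
Let $\alpha,\beta,\alpha',\beta'\in\Gamma^*$. Then
$\alpha\beta\alpha^{-1}\ne\alpha'\beta'\alpha'^{-1}$ if and only if either
$|\beta|\ne|\beta'|$, or $|\beta|=|\beta'|>0$ and the infinite words
$\alpha\beta^\omega$ and $\alpha'\beta'^\omega$ differ at some position
$p\le\max(|\alpha\beta|,|\alpha'\beta'|)$.
\end{lemma}

\begin{proof}
If $|\beta|\neq|\beta'|$, the two elements have different exponent sums. If
$\beta=\beta'=\epsilon$, both are trivial. So assume $|\beta|=|\beta'|>0$ and,
by symmetry, $|\alpha|\le|\alpha'|$. After position $|\alpha'|$ both infinite
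words have period $|\beta|$, so they are equal as soon as they agree up to
position $|\alpha'\beta'|$.

If they are equal, then $\alpha'=\alpha z$ with $z\beta'^\omega=\beta^\omega$.
The words $z\beta'$ and $\beta z$ are prefixes of $\beta^\omega$ of the same
length. Hence they coincide, and
$\alpha'\beta'\alpha'^{-1}=\alpha\beta\alpha^{-1}$. Conversely, this equality
gives $\alpha'\beta'^k=\alpha\beta^k(\alpha^{-1}\alpha')$ for all $k$. The last
factor alters only a suffix of bounded length, so the infinite words are equal.
\end{proof}

\begin{theorem}[\cite{EFJ}]\label{thm:async}
Deciding whether a union of sequential transducers has a realiser is
\PSpace-complete.
\end{theorem}

\begin{proof}
Hardness was proved in Section~\ref{sec:prelim}. For membership, by
Theorem~\ref{thm:char}, we run the procedure of Theorem~\ref{thm:sync} with a
new rule for flagging a pair $\{i,j\}$. We must find a common prefix $u$ of
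$w_i$ and $w_j$, and a loop $v$ at $u$ with $|v|\le B$, such that the words
$\alpha_i(u),\beta_i,\alpha_j(u),\beta_j$ satisfy the condition of
Lemma~\ref{lem:words}.

At the start, guess in binary the lengths of these four words and the position
$p$. All five numbers are at most $2LB$. When $|\beta_i|=|\beta_j|>0$, they
determine a position of $\alpha_i(u)\beta_i$ which carries the $p$th letter of
$\alpha_i(u)\beta_i^\omega$, and likewise for $j$. While $w_i$ and $w_j$ agree,
count the letters written by $\D_i$ and $\D_j$, and record the letters at these
two positions when they appear.

At a guessed common prefix $u$, suspend the main procedure. Continue counting
and recording along a word $v$ of length at most $B$, guessed letter by letter
and run from a copy of $q(u)$. Flag the pair if $q(uv)=q(u)$, the four lengths
were guessed correctly, and either $|\beta_i|\ne|\beta_j|$, or
$|\beta_i|=|\beta_j|>0$ and the two recorded letters differ. Then resume the
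main procedure.

By Lemma~\ref{lem:words}, the pair can be flagged exactly when $i\not\sim_u j$
for some common prefix $u$. The guesses for different pairs are independent.
Each pair uses one tuple of states, two letters and a constant number of
integers of $O(\log(2LB))$ bits, so the space is polynomial.
\end{proof}

\section{Conclusion}

In both settings, the unrealisability of a union of $n$ sequential transducers
is witnessed by $n$ words of length at most $nN$, with one condition for each
word and one for each pair. The \PSpace{} algorithms and the doubly exponential
realisers of~\cite{EFJ} follow from this characterisation and its proof. For
fixed $n$, the same algorithms detect unrealisability in non-deterministic
logarithmic space.

The argument uses the determinism of the components: each has a single run on a
given prefix, so a selected set can shrink fewer than $n$ times along an input.
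It would be interesting to know whether minimal sufficient sets can also
simplify the decidability proof for finite-valued specifications~\cite{FJLW},
where runs may keep branching.

\end{document}
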